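# A short proof of subconvexity for twisted Shintani zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hough and Lee proved that the Shintani zeta function of binary cubic forms, twisted by a Maass cusp form, is $O(\tau^{26/27+\epsilon})$ at $s=\frac12+i\tau$. We give a short proof of the stronger bound $O(\tau^{8/9})$. It uses Poisson summation, integration by parts and one Weyl differencing. No approximate functional equation is needed.

## 1. Introduction

Let $V=\mathbb R^4$ be the space of binary cubic forms $x=aX^3+bX^2Y+cXY^2+dY^3$, with discriminant
$$P(x)=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd .$$
The group $G=\mathrm{SL}_2(\mathbb R)$ acts by $(gx)(X,Y)=x((X,Y)g)$, preserving $P$ and Lebesgue measure. The subgroup $\Gamma=\mathrm{SL}_2(\mathbb Z)$ preserves $\mathbb Z^4$. Put $V_\pm=\{\pm P>0\}$ and
$$x_+=108^{-1/4}(0,3,0,-1),\qquad x_-=2^{-1/2}(0,1,0,1),$$
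so that $P(x_\pm)=\pm1$. It is classical [Sh] that $(\lambda,h)\mapsto\lambda hx_\pm$ is a smooth covering map $\mathbb R_{>0}\times G\to V_\pm$ of degree $n_\pm$, where $n_+=3$ and $n_-=1$. The stabilizer of $x_\pm$ in $G$ consists of $n_\pm$ rotations.

We regard any function $\beta$ on $G$ also as a function on $V_\pm$, homogeneous of degree $0$, by putting
$$\beta(x)=\frac1{n_\pm}\sum_{h\in G:\ x=|P(x)|^{1/4}hx_\pm}\beta(h).\tag{1}$$

Let $\phi$ be a Maass cusp form on $\Gamma\backslash G$. We allow any weight, and we do not assume that $\phi$ is a Hecke eigenform. In weight zero all terms of (1) are equal, and $\phi(x)$ is the value of $\phi$ at the shape of $x$, as in [HL2]. The twisted Shintani zeta functions are
$$\mathscr L^\pm(s,\phi)=\sum_{x\in\Gamma\backslash(\mathbb Z^4\cap V_\pm)}\frac{\phi(x)}{|\mathrm{Stab}_\Gamma(x)|\,|P(x)|^{s}},\qquad \operatorname{Re}s>1 .$$

**Previous results.** Shintani [Sh] introduced the untwisted series. Hough [H] introduced the twisted series and studied their analytic continuation; see [LT] for number fields. The convexity exponent on the critical line is $1$. Hough and Lee obtained the exponent $98/99+\epsilon$ in the untwisted case [HL1]. They then proved [HL2, Theorem 1] that
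$$\mathscr L^\pm(\tfrac12+i\tau,\phi)\ll_{\phi,\epsilon}\tau^{26/27+\epsilon}\qquad(\tau\to\infty).$$
I know of no better bound and no other proof. Since $\mathscr L^\pm$ has no known functional equation, most of [HL2] is devoted to constructing a substitute for the approximate functional equation. This requires a detailed stationary phase analysis on the group and an evaluation of the singular orbits by Bessel integrals. The saving then comes from an exponential sum estimate in [HL1].

**What is new.** We give a much shorter proof, which also improves the exponent.

> **Theorem.** The functions $\mathscr L^\pm(s,\phi)$ extend to entire functions, and for all real $\tau$,
> $$\mathscr L^\pm(\tfrac12+i\tau,\phi)\ll_\phi(1+|\tau|)^{8/9}.$$

Since $8/9=24/27$, this contains the theorem of Hough and Lee. Three observations make the proof short.

1. We use a test function with compact support in $V_\pm$, and apply Poisson summation with the factor $|P|^{-s}$ included. The zero frequency disappears because $\phi$ has mean zero. All other frequencies are bounded in absolute value, so singular orbits need no separate treatment.
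2. The Hessian of $\log|P|$ is nonsingular. The second derivative test therefore beats convexity for long sums, and no dual zeta function is needed.
3. By homogeneity, the radial derivative of this Hessian is $-2$ times the Hessian. After differencing along one nearly radial lattice vector, the same test therefore handles the short sums.

The unfolding in §2 follows Shintani [Sh] and Hough [H]. Test functions supported away from the singular set are familiar from Sato and Shintani [SS]. The estimates are instances of van der Corput's method. Choosing lattice directions that make a differenced phase nondegenerate is an idea used by Müller [M] for lattice points in convex bodies. The squaring argument in §3 is standard; Blomer [B] uses a version of it for Epstein zeta functions. No result of [H], [HL1] or [HL2] is used.

**Facts about $\phi$.** Let $\mathcal F\subset G$ be a fundamental domain for $\Gamma$ lying over the usual one in the upper half-plane. Let $R=R(g)\ge1$ be the larger of the Euclidean operator norms of $g$ and $g^{-1}$ on $V$. On $\mathcal F$ we have $R\ll(\operatorname{Im}gi)^{3/2}$. Cusp forms have mean zero and decay rapidly in the cusp, so
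$$\int_{\mathcal F}\phi(g)\,dg=0,\qquad \int_{\mathcal F}|\phi(g)|\,R(g)^A\,dg<\infty\quad\text{for every }A.\tag{2}$$
Also, there is an $\alpha\in C_c^\infty(G)$ with
$$\phi(h)=\int_G\phi(g)\,\alpha(g^{-1}h)\,dg\qquad(h\in G).\tag{3}$$
In weight zero, (3) follows from Selberg's mean value principle [I, §1.8]: for $\mathrm{SO}_2$-bi-invariant $\alpha$, the right side is a constant multiple of $\phi(h)$. The constant is nonzero if $\alpha\ge0$ has mass one and is concentrated near $\mathrm{SO}_2$, and we rescale $\alpha$. For other weights, (3) is Harish-Chandra's theorem [HC, Theorem 1], which gives such an $\alpha$ for every smooth, right $\mathrm{SO}_2$-finite Casimir eigenfunction. We use nothing else about $\phi$.

## 2. Reduction to smooth lattice sums

Fix the sign $\pm$. For $g\in G$ consider the lattice $\Lambda=g^{-1}\mathbb Z^4$. Its fundamental cell $g^{-1}[-\frac12,\frac12]^4$ has volume $1$ and lies in the ball $|x|\le R$. Hence
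$$\operatorname{dist}(y,\Lambda)\le R\quad(y\in V),\qquad \#\{x\in\Lambda:|x|\le Y\}\ll(Y+R)^4\quad(Y\ge0).\tag{4}$$

For $F\in C_c^\infty(V)$ and $N\ge1$ put
$$S(F)=\sum_{x\in\Lambda}F(x/N),\qquad E(F)=S(F)-N^4\int_VF .$$
Both quantities depend on $g$ and $N$. Write $\widehat F(\xi)=\int F(y)e^{-2\pi i\xi\cdot y}\,dy$, and let $g^*$ be the adjoint of $g$ on $V$. Poisson summation gives
$$E(F)=N^4\sum_{m\in\mathbb Z^4\setminus\{0\}}\widehat F(Ng^*m),\qquad\text{where } |g^*m|\ge |m|/R.\tag{5}$$

We prove the following estimates in §4.

> **Proposition.** Fix $w\in C_c^\infty(V_\pm)$ and let $F=w|P|^{-i\tau}$. Uniformly in $g\in G$ and $\tau\ge1$,
> $$E(F)\ll_w R^4\tau^2\qquad(N\ge1),\tag{6}$$
> $$S(F)\ll_w R^5N^3\tau^{1/3}\qquad(1\le N\le\tau^{2/3}).\tag{7}$$

**Proof of the Theorem, assuming the Proposition.** Choose $\psi\in C_c^\infty((\frac12,1))$ with $\int\psi(\lambda)\,d\lambda/\lambda=1$. Using the convention (1), put
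$$u(y)=\psi(|P(y)|^{1/4})\,\alpha(y),\qquad F_s=u\,|P|^{-s}.$$
These functions lie in $C_c^\infty(V_\pm)$, and we extend them by zero to $V$. Averaging (3) over the elements $h$ in (1) gives $\phi(x)=\int_G\phi(g)\alpha(g^{-1}x)\,dg$. For $x\in\mathbb Z^4\cap V_\pm$ we have $|P(x)|\ge1$, so $\int_1^\infty\psi(|P(x)|^{1/4}/N)\,dN/N=1$. For such $x$ it follows that
$$\frac{\phi(x)}{|P(x)|^s}=\int_1^\infty N^{-4s}\int_G\phi(g)\,F_s(g^{-1}x/N)\,dg\,\frac{dN}N .$$

Split $G$ into the sets $\gamma\mathcal F$ with $\gamma\in\Gamma$. As $\gamma$ varies, $\gamma^{-1}x$ covers the orbit of $x$ exactly $|\mathrm{Stab}_\Gamma(x)|$ times. Summing over orbits therefore gives, for $\operatorname{Re}s>1$,
$$\mathscr L^\pm(s,\phi)=\int_1^\infty I_s(N)\,N^{-4s}\,\frac{dN}N,\tag{8}$$
where
$$I_s(N)=\int_{\mathcal F}\phi(g)\,S(F_s)\,dg=\int_{\mathcal F}\phi(g)\,E(F_s)\,dg.\tag{9}$$
The sum $S(F_s)$ has $O(R^4N^4)$ nonzero terms by (4), so (2) justifies the interchanges. The two integrals in (9) agree because $\phi$ has mean zero and $N^4\int F_s$ does not depend on $g$.

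For $s$ in any compact subset of $\mathbb C$ and any $A\ge5$, integration by parts gives $\widehat{F_s}(\xi)\ll_A|\xi|^{-A}$. By (5), $E(F_s)\ll_A R^AN^{4-A}$, and by (2), $I_s(N)\ll_A N^{4-A}$. Thus (8) converges locally uniformly and continues $\mathscr L^\pm$ to an entire function.

Now let $s=\frac12+i\tau$. By continuity and complex conjugation we may assume $\tau\ge1$. Apply the Proposition with $w=u|P|^{-1/2}$, and insert (6) and (7) into (9). By (2),
$$I_s(N)\ll\tau^2\quad(N\ge1),\qquad I_s(N)\ll N^3\tau^{1/3}\quad(1\le N\le\tau^{2/3}).$$
Splitting (8) at $N=\tau^{5/9}$, we obtain
$$\mathscr L^\pm(\tfrac12+i\tau,\phi)\ll\tau^{1/3}\int_1^{\tau^{5/9}}dN+\tau^2\int_{\tau^{5/9}}^\infty\frac{dN}{N^3}\ll\tau^{8/9}.\qquad\blacksquare$$

## 3. The second derivative test

Both (6) and (7) come from one standard lemma. We prove it in order to make its uniformity clear.

> **Lemma.** Let $U\subset V$ be open and convex, of diameter at most $2$. Let $w\in C_c^\infty(U)$, and let $f:U\to\mathbb R$ be smooth. Suppose that all partial derivatives of $w$ and $f$ of order at most $10$ are bounded by $C$, and that for some $\kappa>0$,
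> $$|\nabla f(y)-\nabla f(z)|\ge\kappa|y-z|\qquad(y,z\in U).\tag{10}$$
> Then for $T\ge1$ the function $F=we^{iTf}$ satisfies
> $$E(F)\ll R^4T^2,\qquad S(F)\ll N^4T^{-2}+R^4T^2 .$$
> The implied constants depend only on $C$ and $\kappa$.

**Proof.** Expanding the square gives, for every $\xi$,
$$|\widehat F(\xi)|^2\le\int_V\left|\int_V w(y+z)\overline{w(y)}\,e^{iT(f(y+z)-f(y))}\,dy\right|dz .$$
For $z\neq0$, the inner amplitude has compact support in $U\cap(U-z)$. On that set, the function $y\mapsto(f(y+z)-f(y))/|z|$ has gradient of length at least $\kappa$, by (10). Its derivatives of order at most $6$ are $O(1)$, by the mean value theorem. The trivial bound and five integrations by parts show that the inner integral is $O((1+T|z|)^{-5})$. Integrating over $z\in\mathbb R^4$ gives $O(T^{-4})$, so
$$\widehat F(\xi)\ll T^{-2}.$$

This argument used only five derivatives of $w$. For each coordinate $j$ we have $\partial_j^5F=T^5\tilde w\,e^{iTf}$, where $\tilde w\in C_c^\infty(U)$ has derivatives of order at most $5$ bounded uniformly in $T\ge1$. The same argument applied to $\tilde w$ gives $|\xi_j|^5|\widehat F(\xi)|\ll T^3$. Hence
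$$\widehat F(\xi)\ll T^{-2}(1+|\xi|/T)^{-5}.$$

For every $Y>0$ we have $\sum_{m\in\mathbb Z^4\setminus\{0\}}(1+|m|/Y)^{-5}\ll Y^4$. Taking $Y=RT/N$ and using (5), we get
$$E(F)\ll N^4T^{-2}(RT/N)^4=R^4T^2 .$$
Finally, $S(F)=N^4\widehat F(0)+E(F)$. $\blacksquare$

## 4. Proof of the Proposition

Write $p=-\log|P|$, so that $F=we^{i\tau p}$. Let $p''$ denote the Hessian matrix, and let $\partial_v=v\cdot\nabla$.

**Step 1: the Hessian is nonsingular.** We have $p(\lambda hy)=p(y)-4\log\lambda$ for $\lambda>0$ and $h\in G$. So it suffices to check nonsingularity at $x_\pm$, where $a=c=0$ and $bd\ne0$. Near such a point,
$$p=-\log|4b^3d|+\frac{b^2c^2+18abcd-27a^2d^2}{4b^3d}+O(a^4+c^4).$$
At $a=c=0$ the Hessian is therefore block diagonal. Its blocks in the variables $(b,d)$ and $(a,c)$ are
$$\begin{pmatrix}3/b^2&0\\0&1/d^2\end{pmatrix}\qquad\text{and}\qquad\frac1{4b^3d}\begin{pmatrix}-54d^2&18bd\\18bd&2b^2\end{pmatrix}.$$
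Their determinants are $3/(b^2d^2)$ and $-27/b^4$, and both are nonzero.

**Step 2: localization.** Let $y_0\in V_\pm$, let $M=p''(y_0)$, and let $2\kappa>0$ be the least singular value of $M$. Since $p''$ is homogeneous of degree $-2$, Euler's identity gives
$$\partial_vp''(y)=-2M\qquad\text{when } y=v=y_0 .$$
By continuity there is an open ball $B$ centred at $y_0$, of radius $r\le1$ and with closure in $V_\pm$, such that in operator norm
$$\|p''(y)-M\|\le\kappa,\qquad\|\partial_vp''(y)+2M\|\le\kappa\qquad\text{for all }y,v\in B.\tag{11}$$
By a finite partition of unity we may assume that $w\in C_c^\infty(B)$ for one such ball. From now on, implied constants may depend on $w$ and $B$, but not on $g$, $N$ or $\tau$.

Suppose that a function $f$ on a convex open set satisfies $\|f''-M\|\le\kappa$ throughout, or $\|f''+2M\|\le\kappa$ throughout. Then $f$ satisfies (10), as one sees by integrating $f''$ along the segment from $z$ to $y$. In particular, the Lemma applies with $U=B$, $f=p$ and $T=\tau$. This proves (6).

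**Step 3: correlations in a nearly radial direction.** Assume now that $1\le N\le\tau^{2/3}$. Put $Q=2R/r\ge1$. The dilated ball $QB$ has radius $2R$, so by (4) it contains a lattice vector
$$\ell=Qv\in\Lambda,\qquad v\in B,\qquad|\ell|\ll R .$$
For integers $k\ge0$ define
$$S_k=\sum_{x\in\Lambda}F\Big(\frac{x+k\ell}N\Big)\overline{F\Big(\frac xN\Big)} .$$
By (4), $S_0\ll R^4N^4$.

For $k\ge1$ put $\delta=kQ/N$ and $T=\tau\delta$, so that $k\le T\ll kR\tau/N$. Let $U=B\cap(B-\delta v)$, which is convex. If $U$ is empty then $S_k=0$. Otherwise $S_k=S(w_\delta e^{iTp_\delta})$, where for $y\in U$
$$w_\delta(y)=w(y+\delta v)\overline{w(y)},\qquad p_\delta(y)=\frac{p(y+\delta v)-p(y)}\delta=\int_0^1\partial_vp(y+t\delta v)\,dt .$$
Here $w_\delta\in C_c^\infty(U)$, and all the points $y+t\delta v$ lie in $B$. So the derivatives of $w_\delta$ and $p_\delta$ of each order are bounded uniformly in $\delta$ and $v$. By (11), $\|p_\delta''+2M\|\le\kappa$ on $U$. The Lemma therefore applies with uniform constants, and gives
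$$S_k\ll N^4T^{-2}+R^4T^2\ll\frac{N^4}{k^2}+\frac{R^6\tau^2k^2}{N^2}.$$

Let $H=\lceil N^2\tau^{-2/3}\rceil$, so that $H-1<N^2\tau^{-2/3}\le N$. Then
$$\sum_{0\le k<H}|S_k|\ll R^4N^4+\frac{R^6\tau^2(H-1)^3}{N^2}\ll R^6N^4.\tag{12}$$

**Step 4: Weyl differencing.** Since $\ell\in\Lambda$,
$$H\,S(F)=\sum_{x\in\Lambda}\ \sum_{0\le k<H}F\Big(\frac{x+k\ell}N\Big).$$
Only points with $|x|\ll N+(H-1)R\ll RN$ contribute, and by (4) there are $O(R^4N^4)$ of them. Apply Cauchy–Schwarz in $x$, expand the square, and use (12):
$$H^2|S(F)|^2\ll R^4N^4\cdot H\sum_{0\le k<H}|S_k|\ll R^{10}N^8H .$$
Thus $|S(F)|^2\ll R^{10}N^8/H\le R^{10}N^6\tau^{2/3}$, which is (7). This completes the proof of the Proposition, and hence of the Theorem. $\blacksquare$

**Remark.** The rapid decay of $\phi$ is what allows us to lose powers of $R$ freely. The argument as written does not cover the untwisted zeta function of [HL1].
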